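\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\crit}{crit}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Six-dimensional heavenly equation. Rational wave functions
and solutions with arbitrary functions of four variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct solutions of the six-dimensional heavenly equation and its
hierarchy which are defined by finitely many implicit equations and contain
arbitrary functions of four variables. The class found by Bogdanov and Pavlov
contains functions of three variables. We prove that, near a generic point
and up to gauge, our formula gives every holomorphic solution having a
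nontrivial wave function algebraic in the spectral parameter. We also classify
the solutions with a canonical pair of rational wave functions, for which
three variables is the maximum. Every local holomorphic solution of the
equation is a limit, at a geometric rate, of solutions of the new class.
Convex real data give solutions that are smooth on the whole space.
\end{abstract}

\section{Introduction}
The six-dimensional heavenly equation \cite{Tak,PP}
\begin{equation}
\Theta_{xw}-\Theta_{yz}-\{\Theta_x,\Theta_y\}=0,\qquad
\{f,g\}:=f_qg_p-f_pg_q,
\label{6D}
\end{equation}
describes self-dual Yang--Mills fields whose gauge algebra consists of
Hamiltonian vector fields in the $(q,p)$ plane. We treat it together with any
finite number of its higher flows \cite{BP17,BP}. Fix $K\geqslant1$ and
introduce times $t=(t^\alpha_n)$, $\alpha=1,2$, $0\leqslant n\leqslant K$, with
$(t^1_0,t^2_0,t^1_1,t^2_1)=(x,y,z,w)$. Put $X=(q,p,t)$. The hierarchy is
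\begin{equation}
\Theta_{t^\alpha_m t^\beta_{n+1}}-\Theta_{t^\alpha_{m+1}t^\beta_n}
=\{\Theta_{t^\alpha_m},\Theta_{t^\beta_n}\},\qquad 0\leqslant m,n<K,
\label{hier}
\end{equation}
and for $K=1$ it is equation (\ref{6D}). On its solutions the Lax operators
\begin{equation}
L^\alpha_n=\p_{t^\alpha_{n+1}}-\lambda\p_{t^\alpha_n}
+\{\Theta_{t^\alpha_n},\cdot\},\qquad 0\leqslant n<K,
\label{Lax}
\end{equation}
commute. A \emph{wave function} is a function of $\lambda$ and $X$ annihilated
by all these operators. The two components of
$$
\phi=(\phi^1,\phi^2),\qquad \phi^\alpha=\sum_{n=0}^K t^\alpha_n\lambda^n,
$$
are wave functions for every $\Theta$. We call a wave function
\emph{nontrivial} if it depends on $(q,p)$.

The general solution of (\ref{6D}) depends on functions of five variables, and
recovering it from dressing data requires solving a nonlinear integral equation.
Bogdanov and Pavlov \cite{BP}, using the variational formula of \cite{BK},
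found data for which this integral equation reduces to a finite system. Their
solutions extend those of \cite{Gin,Tak} and contain arbitrary functions of
three variables. They have two canonically conjugate wave functions which are
rational in $\lambda$, with simple poles at constant positions.

Here we require only one wave function to be rational, and we place no
restriction on its poles or critical points. The results are as follows.
\begin{itemize}
\item The potential is the critical value of a function of finitely many
unknowns, built from contour integrals of arbitrary functions of four
variables (Proposition \ref{main}). A convex real version gives global smooth
solutions (Proposition \ref{global}).
\item Near a generic point and up to gauge, this formula gives all solutions
with a nontrivial rational or algebraic wave function
(Proposition \ref{converse}). Those with a rational canonical pair are singled
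out in Proposition \ref{pair}.
\item Any local holomorphic solution of (\ref{6D}) is matched to order $N$ along
a four-dimensional submanifold by a solution with at most $N$ unknowns, and these
solutions converge to it (Proposition \ref{approx}).
\item The gain from three to four variables cannot be removed by gauge
transformations, and five variables cannot be reached with an algebraic wave
function (Proposition \ref{count}).
\end{itemize}

The idea of extremising a contour integral over a polynomial twistor function
is the generalised Legendre transform of Lindstr\"om and Ro\v cek \cite{LR};
see also \cite{IR,Bie}. Dunajski and Mason \cite{DM} related it to the hierarchy
of the four-dimensional heavenly equation and described in this way the metrics
with a polynomial twistor function. Manakov and Santini \cite{MS} used
polynomial invariants to solve nonlinear Riemann--Hilbert problems for the same
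equation. Rational Lax functions with movable poles are familiar from the
Whitham hierarchy \cite{Kri}. Our simplest formula, (\ref{poly}) below, is the
six-dimensional counterpart of the transform of \cite{LR}. It does not suffice for
the classification, which also needs movable poles and movable critical points
of two different kinds.

Except in Proposition \ref{global}, we work locally with holomorphic solutions.
A function is called holomorphic on a closed set if it is holomorphic near it.

\section{Rational functions. Description of the ansatz}
Let $D_0,\dots,D_J$ be disjoint closed discs on the $\lambda$-sphere, with
$D_0=\{|\lambda|\geqslant\text{const}\}$, and let $U$ be the closure of the
complement of their union. Put
$$
\la g\ra_j=\frac1{2\pi\ii}\oint_{\p D_j}g\,d\lambda,
$$
each circle being oriented as the boundary of $D_j$. We will use Cauchy's
theorem in three forms. If $g$ is holomorphic on $U$, then
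$\sum_j\la g\ra_j=0$. If $g$ is holomorphic on $D_j$, $j\geqslant1$, then
$\la g\ra_j=0$. If $g=g_0+g_1\lambda^{-1}+\cdots$ is holomorphic on $D_0$, then
$\la g\ra_0=-g_1$.

Base values of all quantities carry the superscript $\circ$. To each disc we
attach a function $r_j(\lambda,\phi,u)$ of one of two types:
\begin{align*}
\text{(i)}\quad & r_j=c_j(\lambda,\phi)+\kappa_j(\lambda,\phi)^{k_j}\,u,
&& k_j\in\mathbb Z,\\
\text{(ii)}\quad & r_j=c_j(\lambda,\phi)+u^{k_j},
&& k_j\in\mathbb Z\setminus\{0\}.
\end{align*}
For type (i), $\kappa_j$ and $\kappa_j^{\,l}c_j$ (for some $l$) are holomorphic
near the graph of $\phi^\circ(\lambda)$ over $D_j$, and
$\kappa_j(\lambda,\phi(\lambda))$ has exactly one zero $\mu_j$ in $D_j$, which is
simple and interior. For type (ii), $c_j$ is holomorphic near this graph. The
disc $D_0$ is of type (i), with $\kappa_0=\lambda^{-1}$ and $\mu_0=\infty$;
holomorphy there refers to the variables $\lambda^{-1}$, $\lambda^{-K}\phi$.

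A rational function $R(\lambda)$ is \emph{admissible} for given $(q,t)$ if it is
holomorphic on $U$ and
\begin{equation}
R=r_j(\lambda,\phi(\lambda),u_j(\lambda))\ \text{ on } D_j,\qquad
u_0=q+s\lambda^{-1}+\cdots,
\label{adm}
\end{equation}
with $u_j$ holomorphic on $D_j$. For type (ii) we require $u_j$ to have exactly
one zero $\mu_j$ in $D_j$, simple and interior. Formula (\ref{adm}) also defines
the number $s$. A point $\mu_j$ of type (i) is thus a prescribed function of the
times, while a point of type (ii) is an unknown.

The function $\rho_j=\p_ur_j(\lambda,\phi,u_j)$ has order $e_j$ at $\mu_j$, where
$e_j=k_j$ for type (i) and $e_j=k_j-1$ for type (ii). It has no other zeros or
poles in $D_j$. We assume that
$$
d:=-\sum_{j=0}^J e_j\geqslant0 .
$$
Let $V$ be the space of rational functions $\xi$, holomorphic on $U$, such that
each $\xi/\rho_j$ is holomorphic on $D_j$ and $\xi/\rho_0$ vanishes at infinity.
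Write $\xi/\rho_0=\xi_1\lambda^{-1}+\cdots$. A basis of $V$ is
\begin{equation}
\rho\lambda^i,\quad 0\leqslant i<d,\qquad
\rho:=\prod_{j\geqslant1}(\lambda-\mu_j)^{e_j}.
\label{basis}
\end{equation}

\begin{lem}\label{manifold}
Let $R^\circ$ be admissible for $(q^\circ,t^\circ)$. The nearby admissible
functions form a holomorphic family $R(\lambda;a,q,t)$, $a\in\mathbb C^d$,
defined by finitely many equations. The derivatives $\p_{a_i}R$ form a basis
of $V$.
\end{lem}
\begin{proof}
Near $R^\circ$, admissibility means that $R$ has poles only at the $\mu_j$, that
\begin{equation}
R-c_j(\lambda,\phi(\lambda))=O\bigl((\lambda-\mu_j)^{k_j}\bigr),
\label{interp}
\end{equation}
and that $u_0(\infty)=q$. For $j=0$ read $\lambda^{-1}$ in place of
$\lambda-\mu_0$. Choose $l_j\geqslant\max(0,-k_j)$ not less than the order of the
pole of $c_j$, and let $R$ have poles of order at most $l_j$. If there are $h$
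points of type (ii), their positions and the coefficients of $R$ give
$h+1+\sum l_j$ unknowns. There are $1+\sum(l_j+k_j)$ equations. The difference
of these numbers is $d$.

Consider a solution of the linearised equations at fixed $(q,t)$. By
(\ref{interp}), the corresponding variation $\xi$ of $R$ lies in $V$. At a point
of type (ii) we have $R-c_j=\gamma(\lambda-\mu_j)^{k_j}+\cdots$ with
$\gamma\neq0$, so that
$\xi=-k_j\gamma\,\delta\mu_j\,(\lambda-\mu_j)^{k_j-1}+\cdots$. Hence $\xi$
determines the variations of all the unknowns. The kernel therefore has
dimension at most $d$, the equations have full rank, and the implicit function
theorem applies.
\end{proof}

The second lemma is an explicit form of Serre duality on the sphere.

\begin{lem}\label{dual}
Let $g_j$ be holomorphic on $\p D_j$ and let $p\in\mathbb C$. The condition
\begin{equation}
\sum_j\la g_j\xi\ra_j=p\,\xi_1\quad\text{for all }\xi\in V
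\label{moments}
\end{equation}
holds if and only if there is a function $P$, holomorphic on $U$, such that each
$v_j=\rho_j(P-g_j)$ extends holomorphically to $D_j$ and $v_0(\infty)=p$.
This function is unique, and inside $U$ it is given by
\begin{equation}
\rho(\lambda)P(\lambda)=p\,\delta_{d,0}-\sum_j\frac1{2\pi\ii}
\oint_{\p D_j}\frac{\rho(\zeta)g_j(\zeta)}{\zeta-\lambda}\,d\zeta .
\label{P}
\end{equation}
\end{lem}
\begin{proof}
If $P$ exists, then $g_j\xi=P\xi-v_j\xi/\rho_j$, and Cauchy's theorem gives
(\ref{moments}). Conversely, define $P$ by (\ref{P}). By the jump formula,
$\rho(P-g_j)$ is continued inside $D_j$ by the right-hand side of (\ref{P}).
Near infinity this equals
$$
p\,\delta_{d,0}+\sum_{i\geqslant0}\lambda^{-i-1}\sum_j\la g_j\rho\lambda^i\ra_j .
$$
By (\ref{basis}) and (\ref{moments}), this is
$p\lambda^{-d}+O(\lambda^{-d-1})$. Since
$\rho_0/\rho=\lambda^d(1+O(\lambda^{-1}))$, the function $P$ has the required
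properties. For two solutions $P,P'$, the product $\rho(P-P')$ extends to an
entire function vanishing at infinity, so $P=P'$.
\end{proof}

\section{Dressing scheme and solutions}
Let $F_j(\lambda,R,\phi^1,\phi^2)$ be arbitrary functions of four variables,
holomorphic near the graphs of $(R^\circ,\phi^\circ)$ over the circles $\p D_j$.
On the family of Lemma \ref{manifold} define the action
\begin{equation}
S(a,X)=\sum_{j=0}^J\bigl\la F_j(\lambda,R,\phi)\bigr\ra_j-p\,s .
\label{S}
\end{equation}

\begin{prop}\label{main}
Suppose that $S(\cdot,X^\circ)$ has a nondegenerate critical point $a^\circ$
(no condition if $d=0$), and let $a(X)$ be the implicit function defined near
it by $\p_aS=0$. Then
\begin{equation}
\Theta(X)=S(a(X),X)
\label{Theta}
\end{equation}
satisfies the hierarchy (\ref{hier}), and in particular equation (\ref{6D}).
The rational function $R$ is a nontrivial wave function of this solution.
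\end{prop}
\begin{proof}
\emph{The Riemann--Hilbert problem.}
Put $f_j=\p_RF_j$. A variation $\xi\in V$ of $R$ changes $s$ by $\xi_1$. Thus
$\p_aS=0$ is condition (\ref{moments}) with $g_j=f_j(\lambda,R,\phi)$. By
Lemma \ref{dual}, it is equivalent to the existence of $P$ holomorphic on $U$ and
$v_j$ holomorphic on $D_j$ with
\begin{equation}
\begin{gathered}
R=r_j(\lambda,\phi,u_j),\qquad P=f_j(\lambda,R,\phi)+v_j/\rho_j
\qquad\text{on }\p D_j,\\
u_0=q+s\lambda^{-1}+\cdots,\qquad v_0=p+\sigma\lambda^{-1}+\cdots .
\end{gathered}
\label{RH}
\end{equation}
By (\ref{P}), these functions are holomorphic in $X$. On $\p D_j$ we have
$\{R,P\}=\{u_j,v_j\}$. By Liouville's theorem all these brackets equal $1$, so $R$
depends on $(q,p)$.

\emph{The differential of $\Theta$.}
Let $\delta$ denote the differential in $X$ at fixed $\lambda$. From (\ref{RH}),
$$
f_j\,\delta R=P\,\delta R-v_j\,\delta u_j
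-\frac{v_j}{\rho_j}\sum_\alpha\p_{\phi^\alpha}r_j\,\delta\phi^\alpha .
$$
Integrate over $\p D_j$ and sum over $j$. The first term on the right gives zero,
and the second gives $p\,\delta s+\sigma\,\delta q$. Therefore
\begin{equation}
\Theta_q=\sigma,\quad \Theta_p=-s,\quad
\Theta_{t^\alpha_m}=\sum_j\la\lambda^mE^\alpha_j\ra_j,\qquad
E_j^\alpha:=\p_{\phi^\alpha}F_j-\frac{v_j}{\rho_j}\p_{\phi^\alpha}r_j .
\label{dTheta}
\end{equation}
Each $E^\alpha_j$ is a function of $\lambda,\phi,u_j,v_j$ only.

\emph{The linearised problem.}
A solution of the linearisation of (\ref{RH}) at fixed $X$ consists of
$\xi\in V$ and a function $\eta$ holomorphic on $U$, such that each
\begin{equation}
\dot v_j=\rho_j(\eta-h_j\xi),\qquad
h_j:=\p_R^2F_j-v_j\rho_j^{-3}\,\p_u^2r_j,
\label{lin}
\end{equation}
extends holomorphically to $D_j$ and $\dot v_0(\infty)=0$. Here $\xi,\eta$ are the
variations of $R,P$, and $\dot u_j=\xi/\rho_j$.

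We compare this with the Hessian of $S$. Let $\xi,\wt\xi$ be two first
derivatives of $R$ in $a$, and denote the corresponding mixed second derivative
by a double prime. Then
$R''=\rho_ju_j''+\rho_j^{-2}(\p^2_ur_j)\,\xi\wt\xi$. At the critical point,
$$
f_jR''=PR''-v_ju_j''-v_j\rho_j^{-3}(\p_u^2r_j)\,\xi\wt\xi .
$$
Since $u_0''(\infty)=0$, the first two terms contribute $ps''$ after integration
and summation. Hence
$$
S''=\sum_j\la h_j\xi\wt\xi\ra_j .
$$
Apply Lemma \ref{dual} with $g_j=h_j\xi$ and with $0$ in place of $p$. It shows that $\eta$ exists
exactly when $\xi$ lies in the kernel of the Hessian, and that $\xi=0$ forces
$\eta=0$. So the critical point is nondegenerate if and only if the linearised
problem has only the zero solution.

\emph{The Lax equations.}
Let $L=L^\beta_n$ be the operator (\ref{Lax}) built from (\ref{Theta}). It is a
derivation annihilating $\lambda$ and $\phi$, so $LR,LP,Lu_j,Lv_j$ satisfy the
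linearised relations on the circles. They are holomorphic in the respective
domains for finite $\lambda$. At infinity, (\ref{dTheta}) gives
\begin{align*}
Lu_0&=-\p_{t^\beta_n}(s+\Theta_p)+O(\lambda^{-1})=O(\lambda^{-1}),\\
Lv_0&=-\p_{t^\beta_n}(\sigma-\Theta_q)+O(\lambda^{-1})=O(\lambda^{-1}).
\end{align*}
These functions thus solve the linearised problem, and hence vanish. In
particular $LR=0$ and $LE^\alpha_j=0$. Using (\ref{dTheta}) once more,
\begin{equation}
\Theta_{t^\alpha_mt^\beta_{n+1}}-\Theta_{t^\alpha_{m+1}t^\beta_n}
=\sum_j\bigl\la\lambda^m(\p_{t^\beta_{n+1}}-\lambda\p_{t^\beta_n})E^\alpha_j\bigr\ra_j
=-\{\Theta_{t^\beta_n},\Theta_{t^\alpha_m}\},
\label{last}
\end{equation}
which is (\ref{hier}).
\end{proof}

\subsection*{Solutions with a fixed pole}
Take $J=1$, $r_0=u$, $F_0=0$ and $r_1=\lambda^{-N}u$. Then $d=N$, and the solution
is the critical value
\begin{equation}
\Theta=\crit_{a_1,\dots,a_N}\left[\frac1{2\pi\ii}\oint
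F\Bigl(\lambda,\,q+\sum_{k=1}^N\frac{a_k}{\lambda^k},\,\phi^1,\phi^2\Bigr)d\lambda
-p\,a_1\right].
\label{poly}
\end{equation}
Already for $N=1$ we can prescribe the restriction of $\Theta$ to a
four-dimensional subspace. Let $K=1$, and let $\theta(q,p,x,y)$ be any
holomorphic germ at the origin with $\theta_p(0)=0$ and $\theta_{pp}(0)\neq0$.
Let $\Phi(q,s,x,y)=\theta+ps$, where $s=-\theta_p$, be its Legendre transform.
Choose
$$
F(\lambda,R,\phi)=\frac{\Phi(R,0,\phi)}{\lambda}
+\int_0^R\Phi_s\bigl(\zeta,\lambda(R-\zeta),\phi\bigr)\,d\zeta .
$$
If $\Phi=\sum\Phi_ks^k$, then $F=\sum\lambda^{k-1}G_k(R,\phi)$ with
$\p_R^kG_k=k!\,\Phi_k$. At $z=w=0$ we have $\phi=(x,y)$, so the contour integral in
(\ref{poly}) equals $\Phi(q,a_1,x,y)$. Since $\Phi_{ss}=-1/\theta_{pp}\neq0$, we
obtain a solution with
\begin{equation}
\Theta|_{z=w=0}=\theta(q,p,x,y).
\label{boundary}
\end{equation}

\subsection*{Solutions with a movable pole}
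Take $J=1$, $r_0=u$, $F_0=0$ and $r_1=u^{-1}$. Then $R=q+s/(\lambda-\mu)$ with
unknowns $s\neq0$ and $\mu$. For example, let $F_1=\frac12G(\lambda,\phi)R^2$ and put
$g(\mu)=G(\mu,\phi(\mu))$. The action is $S=s(qg-p)+\frac12s^2g'$, where the prime
is the total derivative in $\mu$. Eliminating $s$ leaves one implicit equation:
$$
\Theta=-\frac{(p-qg)^2}{2g'},\qquad (p-qg)\,g''+2q\,(g')^2=0 .
$$
Any simple root $\mu$ with $(p-qg)g'\neq0$ gives a solution.

\subsection*{Global real solutions}
For real data the contour can be replaced by a measure, and convexity removes
the restriction to a small neighbourhood. Let $\nu$ be a finite positive measure
on $\mathbb R$ whose support is compact and has at least $d\geqslant1$ points. Let
$Q$ be a real polynomial of degree $d$ without zeros on this support. In this
subsection $V$ is the real span of $\lambda^i/Q$, $0\leqslant i<d$, and
$\xi_1=\lim_{\lambda\to\infty}\lambda\xi$.

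\begin{prop}\label{global}
Let $F\in C^\infty(\mathbb R^4)$ be real, with
$\p_R^2F\geqslant\mathrm{const}>0$. Then
$$
\Theta=\min_{\xi\in V}\left[\int F(\lambda,q+\xi,\phi^1,\phi^2)\,d\nu(\lambda)
-p\,\xi_1\right]
$$
is a smooth solution of (\ref{hier}) on the whole of $\mathbb R^{2K+4}$.
\end{prop}
\begin{proof}
A nonzero element of $V$ cannot vanish on the whole support of $\nu$. The expression
in brackets is therefore strongly convex, and its minimiser is unique and
smooth in $X$. Put $R=q+\xi$ at the minimiser and $f=\p_RF(\lambda,R,\phi)$. Then
$\Theta_p=-\xi_1$, $\Theta_q=\int f\,d\nu$, and for every fixed $\eta\in V$
$$
\int f\eta\,d\nu=p\,\eta_1,\qquad
\int \lambda f\eta\,d\nu=\eta_1\Theta_q+p\,(\lambda\eta-\eta_1)_1 .
$$
The second identity follows from the first because $\lambda\eta-\eta_1\in V$.
Apply $\p_{t^\beta_{n+1}}+\{\Theta_{t^\beta_n},\cdot\}$ to the first identity and
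$\p_{t^\beta_n}$ to the second. Both right-hand sides become
$\eta_1\Theta_{qt^\beta_n}$, so subtraction gives
$\int\eta\,\p_R^2F\,L^\beta_nR\,d\nu=0$.

The relation $\Theta_p=-\xi_1$ shows that $L^\beta_nR$ vanishes at infinity, so it
belongs to $V$. Taking $\eta$ equal to its value at the given $X$, we find
$L^\beta_nR=0$. Finally,
$\Theta_{t^\alpha_m}=\int\lambda^m\p_{\phi^\alpha}F\,d\nu$, and (\ref{hier}) follows
as in (\ref{last}).
\end{proof}

\section{The hierarchy. Classification of rational reductions}
We call two solutions \emph{gauge equivalent} if a canonical change of $(q,p)$,
which may depend on the top times $t_K=(t^1_K,t^2_K)$, takes the Lax operators of
one to those of the other. Let $\Theta$ be a holomorphic solution of
(\ref{hier}) on a domain $\Omega$, and let $\mathcal K$ be the field of meromorphic
functions on $\Omega$. A wave function is \emph{rational} if it belongs to
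$\mathcal K(\lambda)$, and \emph{algebraic} if it is algebraic over this field.

\begin{prop}\label{converse}
Suppose that $\Theta$ has a nontrivial algebraic wave function. Then it has a
nontrivial rational wave function $R$. Near every point of an open dense subset
of $\Omega$, the solution $\Theta$ is gauge equivalent to a solution
(\ref{Theta}) with this $R$. If $R=q-\Theta_p\lambda^{-1}+O(\lambda^{-2})$, then
$\Theta$ itself has the form (\ref{Theta}) up to an additive function of $t$.
\end{prop}
\begin{proof}
Apply the operators (\ref{Lax}) to the monic minimal equation of the algebraic
wave function. The result is an equation of lower degree, so all coefficients of
the minimal polynomial are wave functions. If none of them depended on $(q,p)$,
neither would the root. This gives $R$.

\emph{The choice of a point.}
Write $(R_q,R_p)=H\cdot(A,B)$ with $H\in\mathcal K(\lambda)$ and coprime
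$A,B\in\mathcal K[\lambda]$. Choose $X^\circ$ away from the poles of all
coefficients and from the zeros of the relevant leading coefficients, resultants and
discriminants. Then, near $X^\circ$, the polynomials $A,B$ have constant degrees and
no common zero. The finite poles of $R$ and the finite zeros and poles of $H$
have constant multiplicities and lie at distinct holomorphic functions
$\mu_1(X),\dots,\mu_J(X)$. Let $d'$ denote the differential in $(q,p)$. We also
require, for each $j$, that either $d'\mu_j\equiv0$ or $d'\mu_j(X^\circ)\neq0$. Such
points $X^\circ$ form an open dense set.

Near $\lambda=\mu_j$ the form $d'R$ is $(\lambda-\mu_j)^{e_j}$ times a nonvanishing
holomorphic form. Near infinity it is $\lambda^{-e_0}$ times such a form.
Comparing degrees gives
$$
-\sum_{j=0}^Je_j=\max(\deg A,\deg B)\geqslant0 .
$$

\emph{Slices.}
For finite $\lambda$ the commuting fields (\ref{Lax}) are transversal to the slice
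$t_n=t_n^\circ$, $n\geqslant1$, which has coordinates $(\lambda,\phi,q,p)$. Near
infinity the fields $\lambda^{-1}L^\alpha_n$ are transversal to the slice
$t_n=t^\circ_n$, $n<K$, which has coordinates
$(\lambda^{-1},\lambda^{-K}\phi,q,p)$. A function on a slice extends uniquely to a
wave function, uniformly over compact sets of $\lambda$. The extension preserves
Poisson brackets, since the fields are derivations of the bracket. It is
therefore enough to construct wave functions, and relations between them, on
the slices.

\emph{Normal forms.}
Let $\kappa$ be the restriction of $\lambda-\mu_j$ to the slice, or
$\kappa=\lambda^{-1}$ for $j=0$.

Suppose first that $d'\kappa\equiv0$. The form $\kappa^{-e_j}d'R$ is holomorphic,
nonvanishing and $d'$-closed. It therefore equals $d'u_j$ with $u_j$ holomorphic. The
difference $c_j=R-\kappa^{e_j}u_j$ is independent of $(q,p)$ and has poles only on
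$\kappa=0$. This is type (i) with $k_j=e_j$.

Suppose now that $d'\kappa\neq0$, and replace $(q,p)$ by coordinates
$(\kappa,\chi)$. If $R$ has a pole at $\mu_j$, then $R=\kappa^{k_j}g$ with $k_j<0$
and $g$ nonvanishing, and we put $c_j=0$. Otherwise $e_j\geqslant1$. Then $R_\chi=0$ on
$\kappa=0$, so $R|_{\kappa=0}=c_j(\lambda,\phi)$. Integration in $\kappa$ gives
$R-c_j=\kappa^{k_j}g$ with $k_j=e_j+1$. Here too $g$ is nonvanishing, because
$\kappa^{-e_j}d'R=k_jg\,d'\kappa$ on $\kappa=0$. In both cases
$u_j=\kappa g^{1/k_j}$ gives type (ii).

In all cases $d'u_j\neq0$, so there is a holomorphic wave function $v_j$ with
$\{u_j,v_j\}=1$. Choose the discs $D_j$ around $\mu_j^\circ$ so small that these
constructions hold on them.

\emph{The functions $F_j$.}
On $U$ the function $R$ is holomorphic and $d'R\neq0$. By the B\'ezout identity for
$A,B$, there are functions $\gamma_1(\lambda),\gamma_2(\lambda)$, holomorphic on $U$,
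such that $\ell=\gamma_1(q-q^\circ)+\gamma_2(p-p^\circ)$ satisfies $\{R,\ell\}=1$ at
$X^\circ$. Thus $(\lambda,\phi,R,\ell)$ are coordinates on the slice near
$U\times\{X^\circ\}$. In these coordinates put
$$
P=\int_0^\ell\frac{d\ell}{\{R,\ell\}},\qquad\text{so that}\quad\{R,P\}=1 .
$$
Near $\p D_j$ we also have $\{R,v_j/\rho_j\}=1$. Hence $P-v_j/\rho_j$ commutes with
$R$, and it equals a holomorphic function $f_j(\lambda,R,\phi)$. Put
$F_j=\int_{R^\circ(\lambda)}^Rf_j\,dR$. This primitive is single-valued near the
graph over $\p D_j$.

\emph{Identification of the solution.}
The values $(\wt q,\wt p)$ of $(u_0,v_0)$ at infinity depend only on $q,p,t_K$, and
$\{\wt q,\wt p\}=1$. With $(\wt q,\wt p)$ in place of $(q,p)$, we have obtained a
solution of (\ref{RH}) for every $X$ near $X^\circ$. So $R$ is a critical point of
the action (\ref{S}).

This critical point is nondegenerate. Indeed, the derivatives of $(R,P)$ and
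$(u_j,v_j)$ with respect to $q$ and $p$ satisfy the linearised relations on the
circles. They form a basis at every $\lambda$, since the brackets equal $1$. The
coefficients of a solution of the linearised problem in this basis are
holomorphic on the whole sphere and vanish at infinity. They are therefore zero.

Proposition \ref{main} now gives a solution whose Lax operators
$\wt L^\alpha_n$ annihilate $u_0,v_0$. The vector field
$L^\alpha_n-\wt L^\alpha_n$ annihilates $u_0$, $v_0$ and all the times, so it
vanishes. This is the required gauge equivalence.

Finally, let $R=q-\Theta_p\lambda^{-1}+\cdots$. Take $u_0=R$. Then
$\wt p=p+g_0(q,t_K)$, and after subtracting $g_0(u_0,\lambda^{-K}\phi)$ from $v_0$ we
have $v_0=p+\sigma\lambda^{-1}+\cdots$. The relation $\{u_0,v_0\}=1$ and the Lax
equations show that $\sigma-\Theta_q=g_1(q,t_K)$. Subtracting
$\lambda^{-1}g_1(u_0,\lambda^{-K}\phi)$ as well, we get $\sigma=\Theta_q$. For this
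choice of $v_0$, formula (\ref{dTheta}) shows that the critical value has the
same derivatives in $q$ and $p$ as $\Theta$.
\end{proof}

\subsection*{Two rational wave functions}
Near $\p D_j$ we may regard $F_j$ as a function of $(\lambda,\phi,u)$. Consider data
of the special form
\begin{equation}
\begin{aligned}
\text{(i)}\quad&F_j=\kappa_j^{-l}\,G_j(\lambda,\phi,u),\\
\text{(ii)}\quad&F_j=\sum_{i=1}^lG_{ji}(\lambda,\phi)\,u^{-i}
+G_{j0}(\lambda,\phi)\log\frac{u}{\lambda-\mu_j^\circ},
\end{aligned}
\label{special}
\end{equation}
where the functions $G$ are holomorphic over the whole disc. The integrals in
(\ref{S}) are now residues at $\mu_j$, except for the logarithmic term. That term
contributes $-\int_{\mu_j^\circ}^{\mu_j}G_{j0}(\lambda,\phi(\lambda))\,d\lambda$, as
one sees by replacing $u$ with $\lambda-\mu_j$ and differentiating in $\mu_j$. For type (i), only the class of $G_j$ modulo
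$\kappa_j^{\,l}$ enters the action. It is given by $l$ functions on the
three-dimensional hypersurface $\kappa_j=0$. So all the data are functions of at most
three variables.

\begin{prop}\label{pair}
For the data (\ref{special}), the wave functions $R$ and $P$ of
Proposition~\ref{main} are both rational. Conversely, if a solution has rational
wave functions $R,P$ with $\{R,P\}=1$, then in Proposition \ref{converse} the
data can be chosen in the form (\ref{special}).
\end{prop}
\begin{proof}
For the data (\ref{special}), the formula $P=f_j+v_j/\rho_j$ continues $P$
meromorphically into each disc. So $P$ is rational.

For the converse, repeat the preceding proof with the given $P$, adding its
poles to the points $\mu_j$. The only new case is a pole of $P$ at which $R$ is
holomorphic, $e_j=0$ and $d'\kappa\neq0$. The most singular term of $\{R,P\}=1$
then gives $\{R,\kappa\}=0$ on $\kappa=0$. Thus $R|_{\kappa=0}=c_j(\lambda,\phi)$, and
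we have type (ii) with $k_j=1$.

The function $\rho_jf_j=\rho_jP-v_j$ is now meromorphic over the whole disc and
commutes with $u_j$. It is therefore a meromorphic function of
$(\lambda,\phi,u)$, with poles only on $\kappa_j=0$ or $u=0$, according to the
type. Integrating $\p_uF_j=\rho_jf_j$ gives (\ref{special}), up to a term
holomorphic over $D_j$ for type (ii). Such a term does not contribute to $S$.
\end{proof}

\begin{Rem}
The solutions of \cite{BP} are the case of Proposition \ref{pair} in which the
poles of $R$ and $P$ are simple, constant and mutually distinct, and
$(R,P)\to(q,p)$ at infinity. Proposition \ref{pair} also covers multiple, common
and movable poles.
\end{Rem}

\section{General solution. Approximation and functional freedom}
In this section $K=1$. We first show that solutions with a rational wave
function approximate all the others.

\begin{prop}\label{approx}
Let $\Theta$ be a solution of (\ref{6D}) holomorphic near the origin. There are
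a neighbourhood $O$ of the origin, constants $C,\varrho>0$, and solutions
$\Theta_N$, $N\geqslant1$, holomorphic in $O$, such that
$$
|\Theta_N-\Theta|\leqslant C\left(\frac{\max(|z|,|w|)}{\varrho}\right)^N
\quad\text{in } O,
$$
and $\Theta_N$ has a wave function which is a polynomial of degree at most $N$ in
$\lambda^{-1}$. Near a generic point, $\Theta_N$ is given by (\ref{Theta}) with
$d\leqslant N$, up to an additive function of $t$.
\end{prop}
\begin{proof}
\emph{Truncation.}
Put $\varepsilon=\lambda^{-1}$. Let $\Psi=(\Psi^1,\Psi^2)$ be the wave functions,
holomorphic near $\varepsilon=0$, whose values on the slice $x=y=0$ are given by the
Hamiltonian flow $\exp(\varepsilon\{\Theta,\cdot\})(q,p)$. Then
$\{\Psi^1,\Psi^2\}=1$, and the Lax equations give
$$
\Psi=(q,p)+\varepsilon(-\Theta_p,\Theta_q)+O(\varepsilon^2).
$$
Let $\psi(\varepsilon,q,p,x,y)=\Psi|_{z=w=0}$, and let $\psi^1_N$ be the Taylor
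polynomial of $\psi^1$ of degree $N$ in $\varepsilon$. Define $\psi^2_N$ by the linear
Cauchy problem
$$
\{\psi^1_N,\psi^2_N\}=1,\qquad \psi^2_N=\psi^2\ \text{ on } p=0 .
$$
On a fixed small polydisc the $\psi_N^1$ are uniformly bounded and
$\p_q\psi^1_N$ is uniformly close to $1$. By the method of characteristics, the
$\psi^2_N$ exist and are uniformly bounded on a polydisc independent of $N$.
Solving order by order in $\varepsilon$ gives
$\psi_N-\psi=O(\varepsilon^{N+1})$. In particular
$\psi_N=(q,p)+\varepsilon g_N$, where the $g_N$ are uniformly bounded on a polydisc of
some radius $4\delta$.

\emph{The Riemann--Hilbert problem.}
We work in the Banach algebra of absolutely convergent Laurent series on
$|\lambda|=\tau$. Let $(\cdot)_+$ be the projection to nonnegative powers; it has
norm one. Consider the equation
\begin{equation}
\mathbf u=(q,p)-\bigl(\varepsilon\,g_N(\varepsilon,\mathbf u,\phi)\bigr)_+,
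\qquad\mathbf u=(u,v),
\label{fixed}
\end{equation}
for $|q|,|p|,|x|,|y|,\tau|z|,\tau|w|<\delta$. On the ball
$\|u\|,\|v\|\leqslant2\delta$, Cauchy's estimates bound $\varepsilon g_N$ and its
derivative in $\mathbf u$ by $\text{const}/\tau$, uniformly in $N$ and in
$\tau\geqslant1/\delta$. Fix $\tau$ so large that (\ref{fixed}) defines a contraction of
this ball. Its solution is holomorphic in $X$.

Put $\Psi_N=\psi_N(\varepsilon,\mathbf u,\phi)$. By (\ref{fixed}), $\Psi_N-(q,p)$
contains only negative powers of $\lambda$. Since $\mathbf u$ and $\phi$ contain only
nonnegative powers, $\Psi^1_N$ is a polynomial in $\varepsilon$ of degree at most $N$.
At $z=w=0$ we have $\mathbf u=(q,p)$ and $\Psi_N=\psi_N$.

Comparing powers of $\lambda$ in $\{\Psi_N^1,\Psi_N^2\}=\{u,v\}$ shows that both
sides equal $1$. Hence there is a function $\wt\Theta_N$ with
$$
\Psi_N=(q,p)+\varepsilon(-\p_p\wt\Theta_N,\p_q\wt\Theta_N)+\cdots,\qquad
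\wt\Theta_N=\Theta\ \text{ on } q=p=0 .
$$
These functions are uniformly bounded. Let $L$ be either Lax operator built from
$\wt\Theta_N$. Then $L\Psi_N$ has only negative powers, and therefore
$L\mathbf u=-(\varepsilon\,\p_{\mathbf u}g_N\,L\mathbf u)_+$. The contraction estimate
gives $L\mathbf u=0$, and so $L\Psi_N=0$.

Let $\Delta_N$ be the left-hand side of (\ref{6D}) evaluated on $\wt\Theta_N$. The
commutator of the two Lax operators is $-\{\Delta_N,\cdot\}$, and it annihilates both
components of $\Psi_N$. Thus $\Delta_N$ depends only on $(x,y,z,w)$.

\emph{Comparison with $\Theta$.}
For the coefficients $\Psi_{[k]}$ of $\varepsilon^k$, the first Lax equation reads
$$
\p_z\Psi_{[k]}=\p_x\Psi_{[k+1]}
-\bigl(\p_x\Psi^1_{[1]}\,\p_q+\p_x\Psi^2_{[1]}\,\p_p\bigr)\Psi_{[k]},
$$
and the second has $(w,y)$ in place of $(z,x)$. The same equations hold for
$\Psi_N$. By induction, a derivative of $\Psi_{[1]}$ of order $i$ in $(z,w)$ is
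determined at $z=w=0$ by $\psi_{[1]},\dots,\psi_{[i+1]}$. If $I$ is the ideal
generated by $z,w$, it follows that $\wt\Theta_N-\Theta\in I^N$ and
$\Delta_N\in I^{N-1}$.

Let $T=\p_x^{-1}\p_w^{-1}$, with integration from zero, and put
$$
b_N=-\sum_{i\geqslant0}(\p_y\p_z)^iT^{i+1}\Delta_N .
$$
The $\Delta_N$ are uniformly bounded on a polydisc of some radius $2\delta_1$. For
$|y|,|z|\leqslant\delta_1$, Cauchy's estimates bound the $i$-th term by
$\text{const}\cdot|xw|^{i+1}\delta_1^{-2i}$. So the series converges on a fixed
polydisc, with a bound independent of $N$. It satisfies
$(\p_x\p_w-\p_y\p_z)b_N=-\Delta_N$, and $b_N\in I^N$.

Consequently $\Theta_N=\wt\Theta_N+b_N$ solves (\ref{6D}) and has the same Lax
operators as $\wt\Theta_N$. The differences $\Theta_N-\Theta\in I^N$ are uniformly
bounded on a fixed polydisc, and the Schwarz lemma in $(z,w)$ gives the
estimate. The last assertion is Proposition \ref{converse} for $R=\Psi^1_N$, where
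$d=\max(\deg A,\deg B)\leqslant N$.
\end{proof}

To compare the classes precisely we count Taylor coefficients. A function of $n$
variables has $\binom{m+n}{n}$ coefficients of order at most $m$. We say that a set
of jets has at most $n$ \emph{parameters} if it is covered by countably many
holomorphic images of open subsets of $\mathbb C^n$. The \emph{discrete data} of a
solution (\ref{Theta}) are $J$, the types of the discs, the $k_j$, and the bounds
$l$ for the orders of poles.

\begin{prop}\label{count}
Fix the discrete data and consider $m$-jets at the base point, $m\to\infty$.
\begin{enumerate}
\item[(a)] The solutions of Proposition \ref{pair} have $O(m^3)$ parameters. The same holds
for the restrictions to $z=z^\circ$, $w=w^\circ$ of all solutions gauge equivalent
to them.
\item[(b)] The solutions of Proposition \ref{main}, together with all gauge
equivalent ones, have $O(m^4)$ parameters. Already for (\ref{poly}) with $N=1$,
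the restrictions to $z=w=0$ need at least $\binom{m+4}4-1$ parameters.
\item[(c)] The jets of all solutions of (\ref{6D}) need
$\binom{m+5}5+\binom{m+4}5$ parameters.
\end{enumerate}
\end{prop}
\begin{proof}
Take $d$ of the unknowns in Lemma \ref{manifold} as the coordinates $a$. The
equations of that lemma involve derivatives of bounded order of the functions
of three variables which define the $r_j$. Differentiate these equations
implicitly. The $m$-jets in $(a,q,t)$ of the $\mu_j$, of the coefficients of $R$,
and of any fixed number of Taylor coefficients of the $u_j$ then depend
holomorphically on the base values and on the jets of order $m+O(1)$ of those
functions. This gives $O(m^3)$ parameters. For $m\geqslant2$, the $m$-jet of a
nondegenerate critical value is a rational function of the $m$-jet of $S$.

For the data (\ref{special}), the $m$-jet of $S$ requires in addition only the jets
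of order $m+O(1)$ of finitely many functions of three variables. This proves
the first claim of (a).

For general data, the chain rule writes each derivative of $\la F_j\ra_j$ of order
at most $m$ as a sum of terms $\la g\,\p^\omega F_j\ra_j$. Here $\p^\omega$ is a
derivative in $(R,\phi)$ of order at most $m$. The function $g$ is rational, is
determined by the parameters already counted, and has poles only at the points
$\mu_i^\circ$, of order $O(m)$. Such functions span a space of dimension $O(m)$, and
there are $O(m^3)$ derivatives $\p^\omega$. So $O(m^4)$ further numbers determine
the jet of $S$.

Now let $\Theta$ and $\wt\Theta$ be gauge equivalent through a canonical map
$\Gamma(q,p;z,w)$. Comparing the Lax operators gives
$$
\Theta=\wt\Theta\circ\Gamma+\chi_0+x\chi_1+y\chi_2+b(x,y,z,w),
$$
where the $\chi_i$ are functions of $(q,p,z,w)$. These functions and $\Gamma$ add
$O(m^4)$ parameters to the jet, but only $O(m^2)$ to its restriction to
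$z=z^\circ$, $w=w^\circ$. This completes the upper bounds.

The lower bound in (b) follows from (\ref{boundary}). For (c), the hyperplane
$x+w=\text{const}$ is noncharacteristic for (\ref{6D}). By the
Cauchy--Kovalevskaya theorem, the $m$-jet of $\Theta$ and the $(m-1)$-jet of its
normal derivative on this hyperplane are free, and they determine the $m$-jet of the
solution.
\end{proof}

Thus no choice of poles raises the functional freedom of \cite{BP} above three
variables as long as both conjugate wave functions are rational. With one rational wave
function the freedom is exactly four variables, and the general solution is
reached in the limit $N\to\infty$.

\end{document}
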